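\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\dab}{\deg^{\mathrm{ab}}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\height}{\mathrm h}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\st}[1]{{}^{*}\!#1}

\title{Polynomial power sums vanishing at abelian numbers}
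\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_n=c_1f_1^n+\cdots+c_kf_k^n$, where the $c_i$ and $f_i$ are polynomials with algebraic coefficients and no two of the $f_i$ are proportional. We show that, apart from the zeros of explicitly described binomial factors, only finitely many zeros of the non-zero $u_n$ lie in the maximal abelian extension of a given number field, or have bounded degree over it. Versions of this hold for every linear recurrence over the function field of a curve, and for pencils of finitely generated subgroups of a torus. In particular, we determine when a power sum of any order vanishes at infinitely many roots of unity.

2020 \emph{Mathematics Subject Classification}: Primary 11D61; Secondary 11B37, 11G50, 11R20, 12H05.

\emph{Key words and phrases}: polynomial power sums, abelian extensions, roots of unity, bounded height, Ax's theorem.
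\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

Let $c_1,\dots,c_k$ and $f_1,\dots,f_k$ be non-zero polynomials in $\Qb[x]$, and put
\begin{equation}\label{eun}
u_n=c_1f_1^n+\cdots+c_kf_k^n\qquad(n=1,2,\ldots).
\end{equation}
We call $\alpha$ a \emph{zero of the sequence} if some $u_n$, other than the zero polynomial, vanishes at $\alpha$. For $k=2$ and rational coefficients, Bilu and Luca~\cite{BL} showed that only finitely many zeros are roots of unity, unless $c_2/c_1$ and $f_2/f_1$ are both monomials with coefficient $\pm1$. They also bounded the orders of these roots of unity.

In this article $k$ is arbitrary, and the roots of unity are replaced by a much larger set. Fix a number field $K$, let $\Kab$ be its maximal abelian extension, and write
\[
\deg\alpha=[K(\alpha):K],\qquad \dab\alpha=[\Kab(\alpha):\Kab].
\]
We want to describe the zeros with $\dab\alpha$ bounded. There can be infinitely many of them.

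\begin{example}
The polynomial $(x+1)^n-x^n$ vanishes at $1/(\zeta-1)$ for every $n$th root of unity $\zeta\neq1$. Multiplying it by another power sum gives examples with larger $k$.
\end{example}

The general form of this example is as follows. Put $\F=\Qb(x)$. A \emph{binomial} is a quadruple $(g,a,b,\omega)$, where $g\in\F$ is non-constant and not a proper power in $\F$, the numbers $a$ and $b\ge1$ are integers, and $\omega$ is a root of unity. Given $g$, call two indices $i,j$ equivalent if $f_i/f_j\in\Qb^\times g^\Z$. For each class $J$ pick one of the corresponding $f_i$, call it $f_J$, and write $f_i=\lambda_if_Jg^{e_i}$ for $i\in J$, with $\lambda_i$ constant. Then
\begin{equation}\label{eclasses}
u_n=\sum_Jf_J^nF_{J,n}(g^n),\qquad F_{J,n}(Y)=\sum_{i\in J}c_i\lambda_i^nY^{e_i}.
\end{equation}
We say that the binomial \emph{divides} $u_n$ if $g^aY^b-\omega$ divides every $F_{J,n}(Y)$ in $\F[Y,Y^{-1}]$. If $u_n\ne0$, it then vanishes at all solutions of $g(\alpha)^{a+bn}=\omega$ outside a fixed finite set, and for these solutions $\dab\alpha$ is bounded independently of $n$. Our first result says that nothing else happens infinitely often.

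\begin{theorem}\label{tpoly}
Assume that $f_i/f_j$ is non-constant for $i\ne j$, and let $d\ge1$. There exist a finite set $\mathcal S\subset\Qb$ and a finite set $\mathcal B$ of binomials with the following property. If
\[
u_n\ne0,\qquad u_n(\alpha)=0,\qquad \dab\alpha\le d,
\]
then either $\alpha\in\mathcal S$, or some $(g,a,b,\omega)\in\mathcal B$ divides $u_n$ and $g(\alpha)^{a+bn}=\omega$.
\end{theorem}

Usually no binomial divides $u_n$. Here is a typical case.

\begin{corollary}\label{ccoprime}
Assume that $k\ge3$, that $f_1,\dots,f_k$ are pairwise coprime, and that at most one of them is constant. Then, for every $d$, the sequence has only finitely many zeros of degree at most $d$ over $\Kab$.
\end{corollary}

For instance, the polynomials $(x+1)^n-x^n-1$ with $n\ge2$ have, all together, only finitely many monic irreducible factors of any given degree over $\Q^{\mathrm{ab}}$. For roots of unity we need no hypothesis on the $f_i$.

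\begin{corollary}\label{croots}
For any sequence~\eqref{eun} the following two conditions are equivalent.
\begin{enumerate}
\item Infinitely many zeros of the sequence are roots of unity.
\item Some binomial of the form $(x,a,b,\omega)$ divides infinitely many non-zero $u_n$.
\end{enumerate}
\end{corollary}

The problem of roots of unity for arbitrary $k$ was raised by Ostafe and Shparlinski~\cite[Section~2.1]{OS}. They bound $n$ in terms of the degree of the Galois closure of $\Q(\alpha)$, under a hypothesis which prevents three of the $f_i$ from having equal absolute values along a real curve. Amoroso, Masser and Zannier~\cite{AMZ} proved that, in the set-up of Theorem~\ref{tpoly}, the zeros have bounded height. Hence only finitely many of them have bounded degree over $K$. This does not give Theorem~\ref{tpoly}, because Northcott's theorem fails in $\Kab$, even modulo roots of unity.

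Finiteness over $\Kab$ was known in situations governed by multiplicative relations or by small heights. Ostafe, Sha, Shparlinski and Zannier~\cite{OSSZ} described the multiplicatively dependent $\Kab$-points of a curve in a torus. Their results cover $k=2$, $d=1$ when $c_2/c_1$ and $f_2/f_1$ are multiplicatively independent modulo constants. Calegari, Morrison and Snyder~\cite{CMS}, and Calegari and Guo~\cite{CG}, treated the eigenvalues of graphs with long paths attached. For $k\ge3$ the equation $u_n(\alpha)=0$ is in general not a multiplicative relation, and the heights of its solutions need not be small.

Corollary~\ref{croots} is of the kind predicted by the Zilber--Pink conjecture for tori. A proof of that conjecture for abelian varieties has recently appeared~\cite{OA}, and one covering tori has been announced (see the introduction of~\cite{ZP}). We do not use these results. Theorem~\ref{tpoly} is not a case of that conjecture: the single equation $u_n(\alpha)=0$ defines an intersection of the expected dimension.

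To state our general result, let $C$ be a smooth, projective, geometrically irreducible curve over $K$, and let now $\F=\Qb(C)$. In~\eqref{eun} we allow $f_i\in\F^\times$, and we allow $c_i=c_i(n)$ to be a polynomial in $n$ with coefficients in $\F$. Every linear recurrence sequence of rational functions takes this form for large $n$, on a suitable curve. Binomials, $\deg P$ and $\dab P$ are defined as before.

\begin{theorem}\label{trec}
For every $d\ge1$ there exist an integer $N$ and a finite set $\mathcal B$ of binomials with the following property. If $u_n\ne0$ vanishes at $P\in C(\Qb)$ and $\dab P\le d$, then either $\deg P\le N$, or some $(g,a,b,\omega)\in\mathcal B$ divides $u_n$ and $g(P)^{a+bn}=\omega$.
\end{theorem}

One may ask whether the first alternative can be replaced by a finite set, or $\Kab$ by a larger solvable extension. The answer is negative in both cases.

\begin{example}
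The sequences $x-n$ and $x-2^n$ have infinitely many rational zeros and no binomial divisors. The zeros $2^{1/n}$ of $x^n-2$ lie in a metabelian extension of $\Q$. Their degrees over $\Q^{\mathrm{ab}}$ are unbounded, so finitely many binomials cannot account for them.
\end{example}

The single exponent $n$ can also be replaced by several independent ones. Following~\cite{AMZ}, call a subgroup $\Gamma\subset\Gm^r(\F)$ \emph{constant-free} if the only constants in its image under any surjective homomorphism $\Gm^r\to\Gm$ are roots of unity. For a subvariety $V\subset\Gm^r$ defined over $\F$, let $V_P$ be obtained by specializing at $P$ a fixed system of equations for $V$.

\begin{theorem}\label{tpencil}
Let $\Gamma\subset\Gm^r(\F)$ be finitely generated and constant-free, let $V\subset\Gm^r$ be a subvariety over $\F$, and let $d\ge1$. Consider the points $P\in C(\Qb)$ with $\dab P\le d$ such that $\gamma(P)\in V_P$ for some $\gamma\in\Gamma\setminus V$. There is a finite set of non-constant functions in $\F$ such that, at all but finitely many of these points, one of the functions takes a root of unity as its value.
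\end{theorem}

All these results come from one theorem on equations with few terms. It is uniform both in the exponents and in the coefficients. A vanishing sum is called \emph{non-degenerate} if none of its proper non-empty subsums vanishes. We write $x^{\bn}=x_1^{n_1}\cdots x_r^{n_r}$.

\begin{theorem}\label{tsparse}
Let $C\subset\Gm^r$ be a closed geometrically irreducible curve over $K$, not contained in a translate of a proper subtorus. Let $k,d,B\ge1$. There exist finite sets $\mathcal S\subset C(\Qb)$ and $\mathcal N\subset\Z^r$, and a finite set $\mathcal G$ of functions $\lambda x^{\bv}$ with $\lambda\in\Qb^\times$ and $\bv\in\Z^r$ primitive, with the following property. Let
\[
u=1+a_1x^{\bn_1}+\cdots+a_kx^{\bn_k}\qquad(a_i\in K^\times,\ \bn_i\in\Z^r)
\]
be not identically zero on $C$. Let $P\in C(\Qb)\setminus\mathcal S$ be a non-degenerate solution of $u=0$ with $\height(P)\le B$ and $\dab P\le d$. Then there is $\lambda x^{\bv}\in\mathcal G$ such that $\lambda P^{\bv}$ is a root of unity and $\bn_1,\dots,\bn_k\in\mathcal N+\Z\bv$.
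\end{theorem}

For $C=\Gm$ this implies that the numbers of bounded height in $\Kab$ which are roots of non-zero polynomials over $K$ with a bounded number of terms form a finite set modulo roots of unity.

Our proof is by contradiction and gives no explicit bounds. In this respect the binary result of~\cite{BL} is more precise.

Let us describe the method. Take a Frobenius element $\sigma$ at a prime $p$ or, if there is much wild ramification, a suitable inertia element. The equations $u(\sigma^jP)=0$ force the tuple $(P,\sigma P,\dots,\sigma^sP)$ to lie on a $p$-adic analytic set whose dimension is bounded independently of $s$. Since $\sigma$ is central in $\Gal(\Kab/K)$, a positive proportion of the conjugates of the tuple lie on this set as well. Bounded height then forces algebraic relations among the $\sigma^jP$, and Ax's theorem turns them into a multiplicative relation.

The choice of $\sigma$ goes back to Amoroso and Dvornicich~\cite{AD} and to Amoroso and Zannier~\cite{AZ}. Differentiating along Frobenius is in the spirit of Buium~\cite{Bu}; see~\cite{Do,DS} for recent applications to unlikely intersections. Our treatment of parameters in power series follows Denef and van den Dries~\cite{DD}, and the auxiliary polynomial is of the type used by Bombieri and Pila~\cite{BP}.

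Throughout the article, $\bmu$ is the group of roots of unity, $\bmu_N$ its subgroup of order $N$, and $G_K=\Gal(\Qb/K)$. We denote by $\height$ the absolute logarithmic height; on $\Gm^r$ it is the sum of the heights of the coordinates.

Theorem~\ref{tsparse} is proved in Section~\ref{ssparse}, and the other results are deduced from it in Section~\ref{srec}. Sections~\ref{sknown}, \ref{slocal} and~\ref{sfield} contain the tools. The main step is in Section~\ref{skey}.

\section{Known results}\label{sknown}

We will use the following theorems. In the first one, $C$ is a smooth projective curve, $\F=\Qb(C)$, and $\height$ is a height on $C$ attached to a divisor of degree~$1$.

\begin{theorem}[{\cite[Theorems~1.2 and~1.5]{AMZ}}]\label{tamz}
\leavevmode
\begin{enumerate}
\item In the set-up of Theorem~\ref{tpencil}, the points $P\in C(\Qb)$ such that $\gamma(P)\in V_P$ for some $\gamma\in\Gamma\setminus V$ have bounded height.
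\item Let $f_1,\dots,f_k\in\F^\times$ be not all proportional. There is a constant $c$ such that, if $n\ge c$ and $\alpha_1f_1(P)^n+\cdots+\alpha_kf_k(P)^n=0$ is a non-degenerate relation with $\alpha_i\in\Qb$, then
$\height(P)\le k\,\height(\alpha_1:\cdots:\alpha_k)/n+c$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Evertse~\cite{Ev}]\label{tev}
For non-zero $b_1,\dots,b_k$ in a field of characteristic~$0$, the equation $1+b_1\zeta_1+\cdots+b_k\zeta_k=0$ has at most $(k+1)^{3(k+1)^2}$ non-degenerate solutions in roots of unity.
\end{theorem}

In particular, the degree of such a solution over any field containing the $b_i$ satisfies the same bound.

\begin{theorem}[Beukers and Smyth~\cite{BS}]\label{tbs}
In characteristic~$0$, the number of torsion points on a geometrically irreducible curve in $\Gm^2$ which is not a torsion coset is bounded in terms of the degree of the curve.
\end{theorem}

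\begin{theorem}[Lenstra~\cite{Le} for $r=1$, Rojas~\cite{Ro}]\label{trojas}
Let $E$ be a finite extension of $\Q_p$. Consider a system of Laurent polynomials over $E$ in $r$ variables, involving at most $M$ monomials. The number of its geometrically isolated solutions in $(E^\times)^r$ is bounded in terms of $E$, $r$ and $M$.
\end{theorem}

\begin{theorem}[Brownawell and Masser~\cite{BM}]\label{tbm}
Let $\gamma_0+\cdots+\gamma_k=0$ be a non-degenerate identity between rational functions on a curve in characteristic~$0$, whose zeros and poles lie in a finite set $\Xi$. Then the degrees of the $\gamma_i/\gamma_j$ are bounded in terms of $k$, $\#\Xi$ and the genus.
\end{theorem}

\begin{theorem}[{Ax~\cite[Theorem~3]{Ax}}]\label{tax}
Let $\FF$ be a field of characteristic~$0$ with derivations $\partial_1,\dots,\partial_e$, whose common kernel is $\FF_0$. Let $z_1,\dots,z_n\in\FF$ be $\Q$-linearly independent modulo $\FF_0$, and let $w_1,\dots,w_n\in\FF^\times$ satisfy $\partial_jw_i/w_i=\partial_jz_i$ for all $i,j$. Then $\FF_0(z_1,\dots,z_n,w_1,\dots,w_n)$ has transcendence degree at least $n$ over $\FF_0$.
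\end{theorem}

We also need Liouville's inequality. Embed $\Qb$ in $\Qb_p$ and normalize $|p|=1/p$. If $L/K$ is a finite Galois extension and $\gamma\in L^\times$, then
\begin{equation}\label{eliouv}
\frac1{[L:K]}\sum_{\rho\in\Gal(L/K)}\bigl|\log|\rho\gamma|\bigr|\le2[K:\Q]\,\height(\gamma).
\end{equation}
Finally, recall that a $p$-adic field has only finitely many extensions of bounded degree.

\section{Abelian numbers in $p$-adic fields}\label{slocal}

Let $p>\max\{d,2\}$ be a prime which splits completely in $K$, and fix an embedding $\Qb\subset\Qb_p$. Then $K\subset\Q_p$, so $\Gal(\Qb_p/\Q_p)$ acts on $\Qb$ through $G_K$. Choose $\varpi$ with $\varpi^{(p-1)d!}=-p$, and put
\[
\Omega'_\ell=\Q_p^{\nr}(\bmu_{p^{\ell+1}}),\qquad \Omega_\ell=\Omega'_\ell(\varpi),\qquad \Omega=\bigcup_{\ell\ge0}\Omega_\ell,
\]
where $\Q_p^{\nr}$ is the maximal unramified extension. The extension $\Omega_\ell/\Omega_0$ is cyclic of degree $p^\ell$, and $\Omega_\ell/\Omega_\ell'$ has degree $d!$, which is prime to $p$.

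The field $\Omega'_\ell$ has exactly one extension of each degree prime to $p$, obtained by extracting a root of any uniformizer. Hence $\Omega_\ell$ contains all extensions of $\Omega'_\ell$ of degree at most $d$. By the local Kronecker--Weber theorem, $\Kab\subset\bigcup_\ell\Omega'_\ell$. So every point $P\in\Gm^r(\Qb)$ with $\dab P\le d$ is defined over some $\Omega_\ell$. We call the least such $\ell$ the \emph{level} of $P$.

\begin{lemma}\label{lconj}
Assume that $\dab P\le d$.
\begin{enumerate}
\item All conjugates of $P$ over $K$ have the same level.
\item For a fixed $\sigma\in G_K$, the point $\rho^{-1}\sigma\rho P$ takes at most $d$ values as $\rho$ runs through $G_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $M=K(P)\cap\Kab$ is Galois over $K$. For every $\rho$ it is contained in $K(\rho P)$, and $[K(\rho P):M]\le d$. If $\rho P$ is defined over $\Omega_\ell$, then $M\subset\Omega_\ell$. Conversely, if $M\subset\Omega_\ell$, then $\rho P$ has degree less than $p$ over $\Omega_\ell$ and is defined over the pro-$p$ extension $\Omega$, so it is defined over $\Omega_\ell$. This proves the first statement. The second follows from $\rho^{-1}\sigma\rho\in\sigma\,\Gal(\Qb/\Kab)$.
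\end{proof}

\begin{lemma}\label{lwild}
Let $\ell\ge1$, and let $\sigma$ generate $\Gal(\Omega_\ell/\Omega_{\ell-1})$. Then
\begin{equation}\label{ewild}
|\sigma z/z-1|\le p^{-1/p}\qquad(z\in\Omega_\ell^\times).
\end{equation}
If $\sigma z/z$ is a root of unity, then it lies in $\bmu_p$. Every element of $\bmu_p$ equals $\sigma\zeta/\zeta$ for some $\zeta\in\bmu_{p^{\ell+1}}$.
\end{lemma}

\begin{proof}
Let $\zeta$ have order $p^{\ell+1}$. Then $\sigma\zeta/\zeta$ has order $p$, which gives the last statement. The field $\Omega_\ell$ has a uniformizer $\pi$ with $\pi^{d!}=\zeta-1$, and
\[
\bigl|(\sigma\pi/\pi)^{d!}-1\bigr|=\frac{|\sigma\zeta-\zeta|}{|\zeta-1|}=p^{-(1-p^{-\ell})/(p-1)}\le p^{-1/p}.
\]
Since $\sigma$ is an inertia element of order $p$, the quotient $\sigma\pi/\pi$ is a principal unit. As $p\nmid d!$, inequality~\eqref{ewild} holds for $z=\pi$. Every unit of $\Omega_\ell$ is a polynomial in $\pi$ with integral coefficients in $\Q_p^{\nr}$. So~\eqref{ewild} holds for units, and hence for all $z$. Finally, a root of unity $\xi\notin\bmu_p$ satisfies $|\xi-1|\ge p^{-1/(p(p-1))}>p^{-1/p}$.
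\end{proof}

\section{A differential field}\label{sfield}

In this section we attach a differential field to a sequence of Galois orbits in $\Qb_p$. It plays the role of the function field of their analytic closure, and quantities which do not vary along an orbit are treated as constants.

\subsection{The statement}

Fix a non-principal ultrafilter $\mathcal V$ on the set of positive integers. ``Almost all $m$'' means all $m$ in some member of $\mathcal V$. Limits and boundedness of sequences are understood along $\mathcal V$.

For each $m$ let $L_m/K$ be a finite Galois extension with group $G_m$, and put $\Sigma=\{(m,\rho):\rho\in G_m\}$. The \emph{density} of $S\subset\Sigma$ is the limit of $\#S_m/\#G_m$, where $S_m=\{\rho:(m,\rho)\in S\}$. Let $\mathcal U$ be an ultrafilter on $\Sigma$ containing all sets of density~$1$. It can be chosen to contain any one prescribed set of positive density. Every member of $\mathcal U$ has positive density, and a property of $m$ which holds for almost all $m$ holds on a member of $\mathcal U$. We say that a property holds \emph{generically} if it holds on a member of $\mathcal U$. A function with finitely many values is generically constant.

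Let $\KK$ be the field of functions $\Sigma\to\Qb_p$, modulo generic equality. For $R\subset\Qb_p$, let $\st R\subset\KK$ consist of the classes of the $R$-valued functions which depend on $m$ only. We call $z\in\KK$
\begin{itemize}
\item \emph{small}, if there is a real number $\varrho<1$ such that generically $|z|\le\varrho$;
\item \emph{global}, if there are $\beta_m\in L_m$ of bounded height such that generically $z(m,\rho)=\rho\beta_m$.
\end{itemize}
Powers $z^n$ with $n\in\st\Z$, and $p$-adic logarithms, are taken pointwise.

\begin{proposition}\label{pfield}
Let $E$ be a finite extension of $\Q_p$ and $Z$ a finite subset of $\KK^\times$. There exist a subfield $\FF\subset\KK$ containing $\st E$ and $Z$, an integer $e\ge0$, and derivations $\partial_1,\dots,\partial_e$ of $\FF$, such that $\partial=(\partial_1,\dots,\partial_e):\FF\to\FF^e$ has the following properties.
\begin{enumerate}
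\item[(a)] The vectors $\partial z$ with $z\in Z$ span $\FF^e$ over $\FF$.
\item[(b)] The kernel $\FF_0$ of $\partial$ contains $\st E$ and is algebraic over it.
\item[(c)] If $z\in Z$, if $z-1$ is small and if $n\in\st\Z$, then $\log z$ and $z^n$ belong to $\FF$, and
\[
\partial\log z=\frac{\partial z}z,\qquad\frac{\partial(z^n)}{z^n}=n\frac{\partial z}z.
\]
\item[(d)] Any $e+2$ global elements of $Z$ are algebraically dependent over $\Q$.
\end{enumerate}
\end{proposition}

\subsection{Noether normalization}

Let $\OO$ be the ring of integers of $E$ and $\mathfrak m$ its maximal ideal. We call the elements of $\st{\mathfrak m}$ \emph{parameters}. If $a$ is a finite tuple of parameters and $X$ a finite tuple of small elements, then every power series $f\in\OO[[V,Y]]$, in the corresponding numbers of variables, has a value $f(a,X)\in\KK$. These values form a ring, which we denote by $\OO[[a,X]]$.

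Write $f=\sum_\alpha f_\alpha(V)Y^\alpha$. Since $\OO[[V]]$ is Noetherian, finitely many coefficients $f_{\alpha_i}$ generate the ideal of all the coefficients. Hence
\begin{equation}\label{enoeth}
f=\sum_if_{\alpha_i}(V)h_i(V,Y),\qquad h_i\in\OO[[V,Y]].
\end{equation}
We call $X$ \emph{free} if, for all $a$ and $f$, the relation $f(a,X)=0$ implies $f_\alpha(a)=0$ for every $\alpha$.

\begin{lemma}\label{lnoether}
Let $X=(X_1,\dots,X_N)$ be a tuple of small elements. There exist a free tuple $T=(T_1,\dots,T_e)$ of small elements of $\Z[X]$ and a tuple $a^0$ of parameters such that $\OO[[a,X]]$ is a finite module over $\OO[[a,T]]$ whenever $a$ contains $a^0$.
\end{lemma}

\begin{proof}
We use induction on $N$. There is nothing to prove if $X$ is free. Otherwise $f(a,X)=0$ for some $f$ and $a$ with not all $f_\alpha(a)$ zero. In~\eqref{enoeth}, let $c$ be one of the $f_{\alpha_i}(a)$ having generically the largest absolute value. Then $c\ne0$ and $f_{\alpha_i}(a)/c\in\st\OO$. The residue field is finite, so $f_{\alpha_i}(a)/c=c_i+a_i'$, with $c_i\in\OO$ and $a_i'$ a parameter. The series
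\[
f'=\sum_i(c_i+V_i')h_i(V,Y)
\]
vanishes at $(a,a',X)$, and one of its coefficients takes the value $1$ at $(a,a')$. Hence $f'$ is non-zero modulo $(\mathfrak m,V,V')$.

After a change of variables $Y_i'=Y_i-Y_N^{b_i}$ for $i<N$, with suitable positive integers $b_i$, the series $f'$ is non-zero modulo $(\mathfrak m,V,V',Y_1',\dots,Y'_{N-1})$. We may then apply Weierstrass division by $f'$ in the variable $Y_N$; see~\cite[Chapter~VII, \S3]{Bo} for both facts. Put $X'=(X_i-X_N^{b_i})_{i<N}$. We find that $\OO[[a'',X]]$ is finite over $\OO[[a'',X']]$ for every tuple $a''$ containing $a$ and $a'$. Now apply the induction hypothesis to $X'$.
\end{proof}

\subsection{Proof of Proposition~\ref{pfield}}

For each $z\in Z$, one of $pz$ and $p/z$ is small; we put it into a tuple $X$. If $z-1$ is small, we choose a positive integer $c$ such that $W=(z^{p^c}-1)/p$ is small, and put $W$ into $X$ as well. Let $T$ and $a^0$ be given by Lemma~\ref{lnoether}. Let $\FF_1$ and $\FF$ be the fields of fractions of $\bigcup_a\OO[[a,T]]$ and $\bigcup_a\OO[[a,X]]$, respectively. Both contain $\st E$, and $\FF/\FF_1$ is algebraic.

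Since $T$ is free, $f(a,T)\mapsto\sum_\alpha f_\alpha(a)Y^\alpha$ is a well-defined homomorphism from $\bigcup_a\OO[[a,T]]$ to the ring of formal power series $\st E[[Y_1,\dots,Y_e]]$. It is injective by~\eqref{enoeth}. The operators $\partial/\partial Y_i$ therefore induce derivations $\partial_i$ of $\FF_1$, which preserve each $\OO[[a,T]]$ and have common kernel $\st E$. They extend uniquely to $\FF$. If $\partial$ kills an element of $\FF$, it kills the coefficients of its minimal polynomial over $\FF_1$. This proves~(b). The $\partial T_i$ form the standard basis of $\FF^e$, and $T_i\in\Q(Z)$. This proves~(a).

Next we verify the chain rule
\begin{equation}\label{echain}
\partial_i\bigl(f(a,X)\bigr)=\sum_j\frac{\partial f}{\partial Y_j}(a,X)\,\partial_iX_j.
\end{equation}
We may assume that $a$ contains $a^0$. Let $R=\OO[[V,Y]]$, with maximal ideal $\mathfrak n$, and let $w_1,\dots,w_b$ generate $A=\OO[[a,X]]$ over $\OO[[a,T]]$. The difference of the two sides of~\eqref{echain} is a derivation from $R$ to the finite $R$-module
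\[
M=A+\sum_jA\,\partial_iw_j+\sum_jA\,\partial_iX_j.
\]
It vanishes on polynomials and maps $\mathfrak n^{t+1}$ into $\mathfrak n^tM$. Its image thus lies in $\bigcap_t\mathfrak n^tM$, which is $0$ by Krull's theorem.

For~(c), write $n=n_0+p^cn'$ with $n_0\in\Z$ and $n'\in\st{(p\Z)}$. Then $n'$ is a parameter, and
\[
\log z=p^{-c}\log(1+pW),\qquad z^n=z^{n_0}\exp\bigl(n'\log(1+pW)\bigr).
\]
The series $\log(1+pY)$ and $\exp(V\log(1+pY))$ have coefficients in $\Z_p$, so~(c) follows from~\eqref{echain}.

It remains to prove~(d). If $z$ is global, then so is $pz^{\pm1}$. So it suffices to show that $X_1,\dots,X_{e+2}$ are algebraically dependent if they are global, say $X_i(m,\rho)=\rho\beta_{m,i}$ generically. Take $a=a^0$, and represent the $T_i$ and the $w_j$ by fixed elements of $R$. The kernel of $R\to\KK$ is finitely generated. Hence there is a single set $S\in\mathcal U$ at each point of which all elements of this kernel vanish. We may assume that on $S$ we have $X_i=\rho\beta_{m,i}$ for $i\le e+2$, and that the $X_i$, the $T_i$ and a uniformizer of $E$ have absolute value at most some $\varrho<1$. For every monomial $X^\alpha$ in $X_1,\dots,X_{e+2}$ fix an expression
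\[
X^\alpha=\sum_{j=1}^bh_{\alpha,j}(a,T)\,w_j .
\]
All these identities hold at every point of $S$.

Let $D$ be a large integer and let $\mathfrak n_0$ be the maximal ideal of $\OO[[Y_1,\dots,Y_e]]$. Fix $m$. To a polynomial $\sum_\alpha\epsilon_\alpha X^\alpha$ with $\epsilon_\alpha\in\{0,1\}$, of degree less than $D$ in each variable, attach the vector
\[
\Bigl(\sum_\alpha\epsilon_\alpha h_{\alpha,j}(a(m),Y)\Bigr)_{j\le b}\in\bigl(\OO[[Y_1,\dots,Y_e]]/\mathfrak n_0^N\bigr)^b.
\]
There are $2^{D^{e+2}}$ polynomials and at most $\exp(c_1N^{e+1})$ vectors; here and below the $c_i$ are positive and independent of $m$ and $D$. Take $N=\lfloor c_2D^{(e+2)/(e+1)}\rfloor$ with $c_2$ small. Then two polynomials have the same vector. Their difference $F_m$ is non-zero, has coefficients in $\{0,\pm1\}$, and satisfies
\[
|\rho F_m(\beta_m)|\le\varrho^N\qquad(\rho\in S_m).
\]
On the other hand, $\height(F_m(\beta_m))\le c_3D$. If $F_m(\beta_m)\ne0$, then~\eqref{eliouv} gives
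\[
\frac{\#S_m}{\#G_m}\,N\le c_4D.
\]
Since $S$ has positive density and $N/D\to\infty$ with $D$, we can fix $D$ so that this inequality fails for almost all $m$. Then $F_m(\beta_m)=0$ for almost all $m$. There are finitely many possible polynomials $F_m$, so one of them vanishes at $(X_1,\dots,X_{e+2})$. \qed

\section{A multiplicative relation between conjugates}\label{skey}

\subsection{The statement}

Let $C$, $k$, $d$ and $B$ be as in Theorem~\ref{tsparse}. Suppose that for each $m$ we are given a point $P\in C(\Qb)$ and a Laurent polynomial
\[
u=1+\sum_{i=1}^ka_i\zeta_ix^{\bn_i}\qquad(a_i\in K^\times,\ \zeta_i\in\bmu,\ \bn_i\in\Z^r).
\]
We omit the index $m$ from the notation. The roots of unity $\zeta_i$ will be needed in Subsection~\ref{ssgm}. We assume that $u$ is not identically zero on $C$, that $P$ is a non-degenerate solution of $u=0$, and that
\[
\height(P)\le B,\qquad\dab P\le d,\qquad\deg P\to\infty.
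\]

The coordinates $n_{i,l}$ of $\bn_i$ define elements of $\st\Q$. This field is the ultrapower of $\Q$ with respect to $\mathcal V$, so it does not depend on the other choices in Section~\ref{sfield}. Let $\Lambda\subset\Q^r$ be the span of all vectors $\phi(\bn_i)$, where $1\le i\le k$ and $\phi:\st\Q\to\Q$ is a $\Q$-linear map with $\phi(1)=0$, applied coordinatewise. If $\mathbf w\in\Z^r$ is orthogonal to $\Lambda$, then all such $\phi$ kill $\mathbf w\cdot\bn_i$, which therefore lies in $\Q$. Thus
\begin{equation}\label{elambda}
\text{the classes of $\bn_1,\dots,\bn_k$ modulo $\Lambda$ are the same for almost all $m$.}
\end{equation}

Put $s=(r+1)k(2k+1)+1$, and let $p$ be any prime which splits completely in $K$ and satisfies
\begin{equation}\label{ep}
p>\max\bigl\{d,\ s+1,\ (k+1)^{3(k+1)^2}\bigr\}.
\end{equation}
Let $\ell$ be the level of $P$. There are two cases, and in each of them we define a $p$-adic field $E$, an integer $q$ and an element $\sigma\in\Gal(\Qb_p/E)$.
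\begin{itemize}
\item \emph{The Frobenius case}: $\ell$ is the same for almost all $m$. We put $E=\Q_p(\varpi,\bmu_{p^{\ell+1}})$, so that $\Omega_\ell$ is the maximal unramified extension of $E$. We let $q$ be the order of the residue field of $E$, and choose $\sigma$ inducing the Frobenius automorphism of $\Omega_\ell/E$.
\item \emph{The wild case}: $\ell\to\infty$. We put $E=\Q_p(\bmu_p)$ and $q=1$. For each $m$ we choose $\sigma$ inducing a generator of $\Gal(\Omega_\ell/\Omega_{\ell-1})$.
\end{itemize}

\begin{proposition}\label{pkey}
There exist an integer $t\ge1$ and a number $\delta>0$ such that, for almost all $m$, the following holds for all $\rho$ in a subset of $G_K$ of Haar measure at least $\delta$:
\begin{equation}\label{ekey}
\sigma^t(\rho P^{\bv})/\rho P^{\bv}\in\bmu\qquad\text{for all }\bv\in\Lambda\cap\Z^r.
\end{equation}
In the wild case we can take $t=1$. In the Frobenius case we can arrange that these roots of unity have order prime to $p$.
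\end{proposition}

The rest of this section is the proof.

\subsection{The conjugates}

Let $L_m$ be a finite Galois extension of $K$ containing the coordinates of $P$ and the $\zeta_i$. By~\eqref{eliouv}, for a large constant $c$ the set of $(m,\rho)$ such that all coordinates of $\rho P$ have absolute value between $1/c$ and $c$ has positive density. We choose $\mathcal U$ containing this set. For $0\le j\le s$ and $1\le i\le k$ define, over $\KK$,
\[
P_j=(x_{j,1},\dots,x_{j,r})=\sigma^j\rho P,\qquad y_{j,i}=\sigma^j\rho\bigl(a_i\zeta_iP^{\bn_i}\bigr).
\]
For each $j$ we have the non-degenerate relation
\begin{equation}\label{eunit}
1+y_{j,1}+\cdots+y_{j,k}=0.
\end{equation}

The $x_{j,l}$ are global. Indeed, by Lemma~\ref{lconj}, for each $m$ the point $\rho^{-1}\sigma^j\rho P$ takes at most $d$ values. Numbering these values, we see that generically it depends on $m$ only.

All conjugates of $P$ are defined over $\Omega_\ell$. By Theorem~\ref{tev} and~\eqref{ep}, the $\rho\zeta_i$ have degree less than $p$ over $\Omega_\ell$. They lie in $\Omega$, and hence in $\Omega_\ell$. It follows that $\sigma^j\rho\zeta_i/(\rho\zeta_i)^{q^j}$ is a root of unity in $E$: it lies in $\bmu_{p^{\ell+1}}$ in the Frobenius case, and in $\bmu_p$ in the wild case. So it is generically constant.

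In the Frobenius case $|x_{0,l}|$ is generically constant, and we choose $\theta_l\in E^\times$ with $|\theta_l|=|x_{0,l}|$. In the wild case we put $\theta_l=1$. Define
\[
\xi_{j,l}=\frac{x_{j,l}/\theta_l}{(x_{0,l}/\theta_l)^{q^j}},\qquad w_{j,i}=\prod_{l=1}^r\xi_{j,l}^{\,n_{i,l}}.
\]
Then $\xi_{j,l}-1$ is small. This is the defining property of Frobenius in the first case, and it follows from~\eqref{ewild} in the second. Moreover,
\begin{equation}\label{eyw}
y_{j,i}=b_{j,i}\,y_{0,i}^{q^j}\,w_{j,i}\qquad\text{with }b_{j,i}\in\st E.
\end{equation}

We apply Proposition~\ref{pfield} to the set $Z$ of all $x_{j,l}$, $\xi_{j,l}$ and $y_{0,i}$. By~(c) and~\eqref{eyw}, the field $\FF$ contains the $w_{j,i}$ and the $y_{j,i}$, and
\begin{equation}\label{eeta}
\frac{\partial y_{j,i}}{y_{j,i}}-\sum_ln_{i,l}\frac{\partial x_{j,l}}{x_{j,l}}=q^j\eta_i,\qquad\text{where}\quad\eta_i=\frac{\partial y_{0,i}}{y_{0,i}}-\sum_ln_{i,l}\frac{\partial x_{0,l}}{x_{0,l}}.
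\end{equation}

\subsection{The transcendence degree is bounded}

\begin{lemma}\label{ldim}
We have $e\le k$. Consequently, the field $\mathcal L_0$ generated over $\FF_0$ by all the $x_{j,l}$ and $y_{0,i}$ has transcendence degree at most $2k+1$ over $\FF_0$.
\end{lemma}

\begin{proof}
Let $D$ be the derivation $\mathrm d/\mathrm dx_1$ of $\Qb(C)$. Then $D^hx^{\bn}=R_h(\bn)x^{\bn}$, where the $R_h$ are the polynomials in $\bn$, with coefficients in $K(C)$, given by
\[
R_0=1,\qquad R_{h+1}=DR_h+R_h\sum_ln_l\frac{Dx_l}{x_l}.
\]
Since $\deg P\to\infty$, for almost all $m$ the point $P$ is neither a zero nor a pole of any non-zero function in $K(C)$ of a given degree.

We claim that $(D^hu)(P)\ne0$ for some $h\le k$. Put $\bn_0=0$, and choose among $x^{\bn_0},\dots,x^{\bn_k}$ a basis of the $\Qb$-space that they span in $\Qb(C)$. The function $u$ is a non-trivial combination of this basis. If the claim failed, the Wronskian of the basis would vanish at $P$. Divided by the product of the basis elements, this Wronskian is a determinant with entries $R_h(\bn_i)$. It is thus a non-zero element of $K(C)$ of bounded degree, and we have a contradiction.

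Let $h$ be the least index with $(D^hu)(P)\ne0$. It satisfies $1\le h\le k$ and is the same for almost all $m$. Putting $y_{j,0}=1$ and conjugating, we obtain in $\FF$
\[
\sum_{i=0}^kR_{h-1}(\bn_i)(P_j)\,y_{j,i}=0,\qquad\sum_{i=0}^kR_h(\bn_i)(P_j)\,y_{j,i}\ne0.
\]
Evaluation at $P_j$ embeds $K(C)$ in $\FF$, and $\partial(f(P_j))=(Df)(P_j)\,\partial x_{j,1}$ for $f\in K(C)$. Apply $\partial$ to the first relation and use~\eqref{eeta}. We find
\[
\Bigl(\sum_{i=0}^kR_h(\bn_i)(P_j)\,y_{j,i}\Bigr)\partial x_{j,1}+q^j\sum_{i=1}^kR_{h-1}(\bn_i)(P_j)\,y_{j,i}\,\eta_i=0.
\]
Thus $\partial x_{j,1}$ lies in the span of $\eta_1,\dots,\eta_k$. Then so do all the $\partial x_{j,l}$, $\partial\xi_{j,l}$ and $\partial y_{0,i}$, and~(a) gives $e\le k$. By~(d), the $x_{j,l}$ generate a field of transcendence degree at most $k+1$ over $\Q$. The $y_{0,i}$ add at most $k$.
\end{proof}

\subsection{Applying Ax's theorem}

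For $1\le j\le s$ put
\[
\lambda_{j,l}=\log\xi_{j,l},\qquad\kappa_{j,i}=\sum_ln_{i,l}\lambda_{j,l},
\]
so that $\partial\kappa_{j,i}=\partial w_{j,i}/w_{j,i}$. Let $\Delta_0\subset\FF^e$ be the $\Q$-span of all the $\partial\lambda_{j,l}$, and define inductively
\[
\Delta_j=\Delta_{j-1}+\sum_{i=1}^k\Q\,\partial\kappa_{j,i},\qquad\mathcal L_j=\mathcal L_{j-1}(w_{j,1},\dots,w_{j,k}).
\]
Let $\mathcal R$ be the kernel of the natural $\FF_0$-linear map $\FF_0\otimes_\Q\Delta_s\to\FF^e$.

\begin{lemma}\label{lrel}
We have $\dim_{\FF_0}\mathcal R\le k(2k+1)$.
\end{lemma}

\begin{proof}
Put $\tau_j=\dim_\Q\Delta_j/\Delta_{j-1}$, so that $\tau_j\le k$. We first show that
\begin{equation}\label{edrop}
\trdeg(\mathcal L_j/\mathcal L_{j-1})\le\max\{\tau_j-1,0\}\le(1-1/k)\tau_j.
\end{equation}
Choose $\tau_j$ elements $w'_1,w_2',\dots$ among the $w_{j,i}$ whose logarithmic derivatives form a basis of $\Delta_j/\Delta_{j-1}$. Every element of $\Delta_{j-1}$ has a positive multiple which is the logarithmic derivative of an element of $\mathcal L_{j-1}$, and $\FF_0\subset\mathcal L_{j-1}$. Hence, in an algebraic closure of $\FF$, each $w_{j,i}$ is the product of an element algebraic over $\mathcal L_{j-1}$ and a monomial in the $w'_\nu$ with rational exponents. By~\eqref{eyw} the same holds for $y_{j,i}$. In particular, the transcendence degree in~\eqref{edrop} is at most $\tau_j$.

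Suppose that it equals $\tau_j$ and that $\tau_j>0$. Then the $w'_\nu$ are algebraically independent over $\mathcal L_{j-1}$, so the terms of~\eqref{eunit} with trivial monomial add up to zero. These terms include $1$, but not the term corresponding to $w'_1$. This contradicts non-degeneracy and proves~\eqref{edrop}.

Put $\tau=\tau_1+\cdots+\tau_s$ and $n=\dim_\Q\Delta_s$. Choose $z_1,\dots,z_n$ among the $\lambda_{j,l}$ and $\kappa_{j,i}$ such that the $\partial z_\nu$ form a basis of $\Delta_s$. Each $\partial z_\nu$ is the logarithmic derivative of an element of $\mathcal L_s$. Modulo $\FF_0$, the $z_\nu$ span an $\FF_0$-vector space of dimension $n-\dim\mathcal R$. Theorem~\ref{tax} therefore gives
\[
n\le(n-\dim\mathcal R)+\trdeg(\mathcal L_s/\FF_0).
\]
Together with Lemma~\ref{ldim} and~\eqref{edrop}, this implies
\[
\dim\mathcal R\le2k+1+(1-1/k)\tau.
\]
On the other hand, $\Delta_s$ and $\Delta_0$ have the same $\FF_0$-span, because the $n_{i,l}$ lie in $\FF_0$. Hence $\dim\mathcal R\ge n-\dim_\Q\Delta_0=\tau$. The two inequalities give the lemma.
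\end{proof}

\subsection{Proof of Proposition~\ref{pkey}}

Consider one of the generators $\bv=\phi(\bn_i)$ of $\Lambda$. Rescaling $\phi$, we may assume that $\bv\in\Z^r$. Extend $\phi$ to a $\Q$-linear map $\FF_0\to\Q$. The tensors
\[
\chi_j=\sum_ln_{i,l}\otimes\partial\lambda_{j,l}-1\otimes\partial\kappa_{j,i}\qquad(1\le j\le s)
\]
lie in $\mathcal R$. By Lemma~\ref{lrel}, their $\FF_0$-span is generated by at most $k(2k+1)$ of them. So they all lie in $\FF_0\otimes\Delta'$ for some $\Q$-subspace $\Delta'\subset\Delta_s$ of dimension at most $(r+1)k(2k+1)=s-1$. Since $\phi(1)=0$, the space $\Delta'$ contains the $s$ vectors
\[
(\phi\otimes1)\chi_j=\sum_lv_l\,\partial\lambda_{j,l}=\frac{\partial(P_j^{\bv})}{P_j^{\bv}}-q^j\,\frac{\partial(P_0^{\bv})}{P_0^{\bv}}.
\]
They are therefore linearly dependent over $\Z$. This gives a non-zero polynomial $M(T)=\sum_{j=0}^sM_jT^j\in\Z[T]$ such that
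\[
\beta=\prod_{j=0}^s(P_j^{\bv})^{M_j}\in\FF_0.
\]

By~(b), the values of $\beta$ generically have bounded degree over $E$. So they lie in a fixed finite Galois extension $E_1$ of $E$. In the Frobenius case they are fixed by $\sigma^{t_0}$, where $t_0=[E_1:E]$. In the wild case they lie in $E_1\cap\Omega$, which is contained in $\Omega_{\ell-1}$ for almost all $m$. So they are fixed by $\sigma$, and we put $t_0=1$.

View $\Qb^\times\otimes\Q$ as a $\Q[T]$-module, with $T$ acting as $\sigma$. Generically, the class of $\rho P^{\bv}$ is killed by the fixed polynomial $H=(T^{t_0}-1)M$. It is also killed by $T^{t'}-1$ for some $t'\ge1$ depending on $(m,\rho)$. The greatest common divisor of these two polynomials is a product of distinct cyclotomic factors of $H$. It divides $T^t-1$ for some $t$ depending only on $H$. In the wild case we can take $t'=p$, and $\deg M\le s<p-1$, so the greatest common divisor is $T-1$.

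Thus the relation in~\eqref{ekey} holds generically for our $\bv$. Doing this for finitely many generators of $\Lambda$, and taking a common multiple of the values of $t$, we obtain~\eqref{ekey} on a set of positive density. Finally, in the Frobenius case, the roots of unity of $p$-power order in $\Omega_\ell$ lie in $\bmu_{p^{\ell+1}}$ and are fixed by $\sigma$. Replacing $t$ by $p^{\ell+1}t$ therefore removes the $p$-part of the quotients in~\eqref{ekey}. \qed

\section{Proof of Theorem~\ref{tsparse}}\label{ssparse}

\subsection{Some reductions}

Assume that the theorem is false. The sets from which $\mathcal S$, $\mathcal N$ and $\mathcal G$ have to be chosen are countable. Exhaust them by increasing sequences of finite sets $\mathcal S_m$, $\mathcal N_m$, $\mathcal G_m$, and choose for each $m$ a pair $(P,u)$ which violates the theorem for these three sets. By Northcott's theorem, $\deg P\to\infty$. So we are in the situation of Section~\ref{skey}, with $\zeta_i=1$. We will get a contradiction by showing that the conclusion of the theorem holds for almost all $m$, with one finite set $\mathcal N$ and one function $\lambda x^{\bv}$.

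We have $\Lambda\ne0$. Otherwise, by~\eqref{elambda}, $u$ would be a non-zero function in $K(C)$ of bounded degree, and $\deg P$ would be bounded. We treat in turn three cases: $\dim\Lambda\ge2$; the curve $C=\Gm$; and $\dim\Lambda=1$ for any curve.

In the Frobenius case we denote by $E_t$ the unramified extension of $E$ of degree $t$, and we use the following remark. Suppose that $z\in\Omega_\ell^\times$ and that $\sigma^tz/z$ is a root of unity of order prime to $p$. Write it as $\omega^{q^t-1}$, with $\omega$ also of order prime to $p$. Then $z/\omega$ is fixed by $\sigma^t$, so $z/\omega\in E_t$.

\subsection{The space $\Lambda$ has dimension at least $2$}

We show that this is impossible. Take linearly independent $\bv,\bv'\in\Lambda\cap\Z^r$, and let $C'$ be the closure of the image of $\psi=(x^{\bv},x^{\bv'}):C\to\Gm^2$. By the hypothesis on $C$, the curve $C'$ is not a translate of a subtorus, so its stabilizer is finite. Choose $p$ as in Section~\ref{skey}, larger than the order of this stabilizer and than the cardinality of every fibre of $\psi$. Let $\rho$ satisfy~\eqref{ekey}, and put $Q=\psi(\rho P)$.

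In the wild case, $\sigma Q=\xi Q$ with $\xi\in\bmu_p^2$, by Lemma~\ref{lwild}. If $\xi\ne1$, then $Q$ lies in $C'\cap\xi^{-1}C'$. These intersections are finite and finitely many, which contradicts $\deg P\to\infty$. If $\xi=1$, then $\sigma$ permutes the fibre $\psi^{-1}(Q)$, which has fewer than $p$ elements. As $\sigma^p$ fixes $\rho P$, so does $\sigma$. But $\rho P$ has level $\ell$, and again we have a contradiction.

In the Frobenius case, the remark above gives $Q=\omega Q'$, where $\omega$ is a torsion point and $Q'\in\Gm^2(E_t)$. The curve $Q'^{-1}C'$ is defined over $E_t$, is not a coset, and contains $\omega$. By Theorem~\ref{tbs}, the degree of $\omega$ over $E_t$ is bounded. The same then holds for $\rho P$, which is therefore defined over a fixed $p$-adic field $E'$.

Now $\rho P$ is an isolated solution of the system formed by the equations of $C$ and by $u=0$. By Theorem~\ref{trojas}, for each $m$ the point $\rho P$ takes a bounded number of values as $\rho$ runs through a set of measure at least $\delta$. Hence $\deg P$ is bounded, a contradiction.

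\subsection{The curve is $\Gm$}\label{ssgm}

Here $P$ is a number $\alpha$, the exponents are integers $n_i$, and $\Lambda=\Q$.

\begin{lemma}\label{lgm}
There is $\lambda\in\Qb^\times$ such that $\lambda\alpha\in\bmu$ for almost all $m$.
\end{lemma}

\begin{proof}
By Northcott's theorem it suffices to show that $\alpha$ is the product of a root of unity and a number of bounded degree. Choose $p$ as in Section~\ref{skey}. For each $m$ write $\alpha=\zeta\beta$ with $\zeta\in\bmu$ and the level $\ell$ of $\beta$ as small as possible. We may assume that $\deg\beta\to\infty$. The number $\beta$ has the same height as $\alpha$ and the same degree over $\Kab$, and it is a non-degenerate solution of $u(\zeta x)=0$. So Proposition~\ref{pkey} applies to $\beta$, with $\zeta_i=\zeta^{n_i}$.

In the wild case, $\sigma\rho\beta/\rho\beta$ is a root of unity for some $\rho$. By Lemma~\ref{lwild} it equals $\sigma\zeta'/\zeta'$ with $\zeta'\in\bmu_{p^{\ell+1}}$. Then $\rho\beta/\zeta'\in\Omega_{\ell-1}$. By Lemma~\ref{lconj}, the number $\beta/\rho^{-1}\zeta'$ has level less than $\ell$, contrary to the choice of $\beta$.

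So we are in the Frobenius case. By Lemma~\ref{lconj}, the quotient $\rho^{-1}\sigma^t\rho\beta/\beta$ takes at most $d$ values for each $m$. Hence, for all $\rho$ in a set of measure at least $\delta/d$, it is one and the same root of unity $\xi$, of order prime to $p$. Choose $\omega$ of order prime to $p$ with $\omega^{q^t-1}=\xi$, and put $\gamma=\beta/\omega$. For these $\rho$ we have $\sigma^t\rho\beta/\rho\beta=(\rho\omega)^{q^t-1}$, and so $\rho\gamma\in E_t$. We also have the non-degenerate relation
\[
1+\sum_{i=1}^ka_i\zeta'_i(\rho\gamma)^{n_i}=0,\qquad\zeta_i'=\rho(\zeta\omega)^{n_i}.
\]
By Theorem~\ref{tev}, the $\zeta'_i$ have bounded degree over $E_t$. So they lie in a fixed $p$-adic field, which contains finitely many roots of unity. For each $m$, therefore, $\rho\gamma$ is a root of one of boundedly many non-zero Laurent polynomials over that field, each with at most $k+1$ terms. By Theorem~\ref{trojas}, $\rho\gamma$ takes a bounded number of values. Hence $\deg\gamma$ is bounded, and $\alpha=\zeta\omega\gamma$ has the required form.
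\end{proof}

\subsection{The space $\Lambda$ has dimension $1$}

Write $\Lambda=\Q\bv$ with $\bv\in\Z^r$ primitive. By~\eqref{elambda}, for almost all $m$ we have $\bn_i=\bn_i^0+n_i\bv$ with fixed $\bn_i^0\in\Z^r$ and $n_i\in\Z$. We take $\mathcal N=\{\bn_1^0,\dots,\bn_k^0\}$. It remains to find $\lambda$.

Put $z=x^{\bv}$ and $\alpha=P^{\bv}$. Then $\height(\alpha)$ is bounded, $\dab\alpha\le d$ and $\deg\alpha\to\infty$. Fix a basis of $K(C)$ over $K(z)$, and let $A_i(z)$ be the matrix of multiplication by $x^{\bn_i^0}$. The norm of $u$ from $K(C)$ to $K(z)$ is
\[
\det\Bigl(I+\sum_{i=1}^ka_iz^{n_i}A_i(z)\Bigr).
\]
After multiplication by a fixed polynomial in $z$, it becomes a non-zero Laurent polynomial over $K$ with a bounded number of terms. It vanishes at $\alpha$ for almost all $m$, because $u$ is then regular at all points above $\alpha$ and vanishes at $P$.

Take a minimal subsum of this Laurent polynomial which vanishes at $\alpha$, and divide it by one of its terms. The number of terms is the same for almost all $m$. Lemma~\ref{lgm}, applied to this equation, gives $\lambda$ with $\lambda P^{\bv}\in\bmu$ for almost all $m$. Theorem~\ref{tsparse} is proved. \qed

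\section{Proof of the remaining results}\label{srec}

Now $C$ is a smooth projective curve and $\F=\Qb(C)$. We may replace $K$ by a finite extension: this does not increase $\dab P$, and it changes $\deg P$ by a bounded factor.

Given finitely many non-zero elements of $\F$, we can remove finitely many points from $C$ and obtain an affine curve $C_0$ on which they are units, and whose ring of regular functions is generated by units. A basis $x_1,\dots,x_r$ of the group of units modulo constants embeds $C_0$ in $\Gm^r$ as a closed curve, not contained in a translate of a proper subtorus. Every unit is a constant times a monomial $x^{\bn}$. If $\bv$ is primitive, then $\lambda x^{\bv}$ is not a proper power in $\F$, because a root of a unit is a unit.

\subsection{Proof of Theorem~\ref{trec}}

Let $b_1,b_2,\dots$ be a basis of the $\Qb$-space spanned by the coefficients of the polynomials $c_i(n)$. Collecting proportional $f_i$, write
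\begin{equation}\label{eexpand}
u_n=\sum_\nu C_\nu(n)\varphi_\nu^n,\qquad C_\nu(n)=\sum_ha_{\nu,h}(n)b_h,
\end{equation}
where the $\varphi_\nu$ are pairwise non-proportional and are taken from the $f_i$. Choose $C_0$ on which the $f_i$ and the $b_h$ are units. After enlarging $K$, all these objects are defined over $K$, and the $a_{\nu,h}(n)$ are elements of $K$ of height $O(n)$. Below, ``large'' and ``bounded'' refer to the sequence, to $K$ and to $d$.

\begin{lemma}\label{lheight}
Let $n$ be large, and let $P\in C_0(\Qb)$ be a zero of $u_n$ at which not all the $C_\nu(n)$ vanish. Then $\height(P)$ is bounded.
\end{lemma}

\begin{proof}
Take a minimal vanishing subsum among the non-zero terms $C_\nu(n)(P)\varphi_\nu(P)^n$. It has at least two terms, and its vector of coefficients has height $O(n+|\height(P)|)$. Theorem~\ref{tamz} gives $\height(P)\le O(1+|\height(P)|/n)$.
\end{proof}

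Now let $u_n\ne0$ vanish at $P$, where $\dab P\le d$ and $\deg P$ is large. Then $P\in C_0$, and $n$ is large because $u_n$ has degree $O(n)$. No non-trivial $K$-linear combination of the $b_h$ vanishes at $P$. In particular, Lemma~\ref{lheight} applies and $\height(P)$ is bounded.

Split the non-zero terms $a_{\nu,h}(n)b_h\varphi_\nu^n$ of~\eqref{eexpand} into minimal subsums vanishing at $P$. Each subsum involves at least two values of $\nu$. It is not identically zero, by Theorem~\ref{tbm}, because the quotient of two terms with different $\nu$ has degree at least $n-O(1)$. So, after division by one of its terms, we can apply Theorem~\ref{tsparse} to it. We obtain a function $g=\lambda x^{\bv}$ from a fixed finite set, with $g(P)\in\bmu$. We enlarge $K$ so that it contains all these $\lambda$.

Let $\varphi_\nu$ be proportional to $x^{\mathbf f_\nu}$. If $\nu$ and $\nu'$ occur in the same subsum, then $n(\mathbf f_\nu-\mathbf f_{\nu'})$ lies in a fixed finite set modulo $\Z\bv$. Since $n$ is large and $\bv$ is primitive, $\mathbf f_\nu-\mathbf f_{\nu'}\in\Z\bv$.

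The vector $\pm\bv$ is the same for all subsums. Indeed, two functions $g,g'$ with independent exponents map $C_0$ to a curve in $\Gm^2$ which is not a coset. By Theorem~\ref{tbs}, they are simultaneously roots of unity at only finitely many points.

Fix one such $g$. Each subsum lies within one class $J$ of~\eqref{eclasses}. Hence the point $Q=(P,g(P)^n)$ belongs to the set $\mathcal Z\subset C_0\times\Gm$ of common zeros of the $F_{J,n}(Y)$. This is a proper closed subset, because $u_n\neq0$. It is defined over $K$ by equations of bounded degree, so it has boundedly many geometric components, each of bounded degree.

The conjugates of $Q$ lie on $\mathcal Z$ and have distinct first coordinates. A component which does not dominate $C_0$ contains at most one of them. Any other component is mapped by $(g,Y)$, with fibres of bounded size, to a curve of bounded degree in $\Gm^2$, and the conjugates of $Q$ go to torsion points. Since $\deg P$ is large, Theorem~\ref{tbs} shows that some conjugate of $Q$ lies on a component $\mathcal Z'$ which dominates $C_0$ and is mapped into a one-dimensional torsion coset. Conjugating, we may assume that $Q\in\mathcal Z'$.

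Thus $g^aY^b=\omega$ on $\mathcal Z'$, where $a$ and $b\ge1$ are bounded coprime integers and $\omega\in\bmu$. The conjugates of $\mathcal Z'$ are components of $\mathcal Z$, so $\omega$ has bounded degree. Hence $(g,a,b,\omega)$ belongs to a fixed finite set of binomials.

Since $g$ is not a proper power and $\gcd(a,b)=1$, the polynomial $g^aY^b-\omega$ is irreducible over $\F$. It is therefore the equation of $\mathcal Z'$ over $\F$, and it divides every $F_{J,n}(Y)$. Finally, $Q\in\mathcal Z'$ gives $g(P)^{a+bn}=\omega$. \qed

\subsection{Proof of Theorem~\ref{tpoly} and the corollaries}

\paragraph{Proof of Theorem~\ref{tpoly}.}
By Theorem~\ref{trec}, it suffices to show that the sequence has finitely many zeros of bounded degree. Here the $C_\nu(n)$ are the polynomials $c_i$. We may discard the points outside $C_0$, the zeros of the $c_i$, and the zeros of the non-zero $u_n$ with $n$ small. The remaining zeros have bounded height by Lemma~\ref{lheight}, and we conclude by Northcott's theorem. \qed

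\paragraph{Proof of Corollary~\ref{ccoprime}.}
The quotients $f_i/f_j$ are non-constant, and those attached to two different pairs $\{i,j\}$ are multiplicatively independent modulo constants. So, for any $g$, at most one pair of indices is equivalent. As $k\ge3$, some class is a single index $i$, and the corresponding $F_{J,n}$ is $c_i$. Hence no binomial divides $u_n$, and Theorem~\ref{tpoly} applies. \qed

\paragraph{Proof of Corollary~\ref{croots}.}
If $(x,a,b,\omega)$ divides $u_n$, then $x^{a+bn}-\omega$ divides $u_n$ in $\Qb[x,x^{-1}]$. So the second condition implies the first.

Conversely, assume the first condition. By Theorem~\ref{trec}, one binomial $(g,a,b,\omega)$ accounts for infinitely many roots of unity, and hence divides infinitely many non-zero $u_n$. The curve parametrized by $(x,g(x))$ has infinitely many torsion points, so it is a torsion coset. As $g$ is not a proper power, $g=\xi x^\epsilon$ with $\xi\in\bmu$ and $\epsilon=\pm1$.

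The classes $J$ are the same for $g$ and for $x$, and passing from $g$ to $x$ replaces $F_{J,n}(Y)$ by $F_{J,n}(\xi^nY^\epsilon)$. So $(x,a,b,\omega')$ divides $u_n$, where $\omega'=(\omega\xi^{-a-bn})^\epsilon$ takes finitely many values. \qed

\subsection{Proof of Theorem~\ref{tpencil}}

Choose $C_0$ on which the non-zero coefficients of the equations of $V$ and the coordinates of a finite set of generators of $\Gamma$ are units. Enlarge $K$ so that all of this is defined over $K$.

Let $P\in C_0(\Qb)$ and $\gamma\in\Gamma\setminus V$ be as in the theorem. By Theorem~\ref{tamz}, $\height(P)$ is bounded. Substituting $\gamma$ into a suitable equation of $V$, we obtain a non-zero function which vanishes at $P$. It is a sum of a bounded number of terms $ax^{\bn}$ with $a\in K^\times$. Split it into minimal subsums vanishing at $P$. At least one of them is not identically zero on $C_0$, and Theorem~\ref{tsparse}, applied to this subsum, gives the result. \qed

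\end{document}
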